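# Limits of N-soliton solutions with arbitrary spectral data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-soliton solutions of the Korteweg–de Vries (KdV) equation as $N\to\infty$, with no a priori restriction on eigenvalues or norming constants. They converge locally uniformly and retain a bound state if and only if they are locally bounded and the data satisfy an explicit Blaschke-type condition. The limiting Schrödinger operator is then the direct sum of the free operator and an explicit diagonal operator. In particular, every countable subset of the negative axis, bounded or not, is the exact point spectrum associated with a global smooth reflectionless KdV solution.

## Introduction

This note is concerned with the following problem.

*Given an arbitrary sequence of eigenvalues and norming constants, decide when the associated $N$-soliton solutions converge without losing all their bound states, and find the spectral type of the limit.*

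Its solution also settles an inverse spectral problem.

*Given a countable set $S\subset(-\infty,0)$, possibly unbounded, find a smooth KdV solution on $\mathbb R^2$ whose Schrödinger operator has point spectrum exactly $S$, absolutely continuous spectrum $[0,\infty)$, and no singular continuous spectrum.*

We first fix notation. Let $\kappa_j>0$, $j\in\mathbb N$, be distinct, let $c_j>0$, and put $\phi_j(t,x)=c_je^{4\kappa_j^3t-\kappa_jx}$. The $N$-soliton solutions of
$$V_t-6VV_x+V_{xxx}=0 \tag{1}$$
are (see [4, 9])
$$V_N=-2\partial_x^2\ln\det(1+C_N),\qquad C_N=\Big[\frac{\phi_j\phi_l}{\kappa_j+\kappa_l}\Big]_{j,l=1}^N . \tag{2}$$
In $L^2(\mathbb R)$, the negative spectrum of $H_N(t)=-d^2/dx^2+V_N(t,\cdot)$ consists of the simple eigenvalues $-\kappa_1^2,\dots,-\kappa_N^2$. The normalized eigenfunctions are the components of
$$\Psi_N=(\psi_{N,j})_{j\le N}=(1+C_N)^{-1}\Phi_N,\qquad \Phi_N=(\phi_j)_{j\le N}. \tag{3}$$
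We write $H_0=-d^2/dx^2$. An operator is called *reflectionless* if its Weyl functions satisfy $m_+(\lambda+i0)=-\overline{m_-(\lambda+i0)}$ for a.e. $\lambda>0$, as in [8].

Gesztesy, Karwowski, and Zhao [5, 6] proved that $V_N$ converges if
$$\sup_j\kappa_j<\infty,\qquad \sum_j c_j^2/\kappa_j<\infty. \tag{4}$$
They showed that the point spectrum of the limit lies between $\{-\kappa_j^2\}$ and its closure. They excluded singular continuous spectrum when this set has only countably many accumulation points. Hryniv, Melnyk, and Mykytyuk [7] allowed arbitrary $c_j$ when $\sum\kappa_j<\infty$, and thereby obtained all integrable reflectionless potentials. Particular families with infinitely many eigenvalues appear in [2, 13].

Lundina and Marchenko [11, 12] proved precompactness of multisoliton potentials whose spectra have a common lower bound. Rybkin [15] replaced $\sum c_j^2\delta_{\kappa_j}$ by a compactly supported measure $\sigma$ with $\int d\sigma/\kappa<\infty$ and identified the spectrum as a set. Recently Kong, Kotani, and Zhang [10] constructed KdV flows for operators that are not bounded below. Their hypotheses concern the initial potential or its Weyl functions, rather than soliton data.

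Our aim is to remove both assumptions in (4) and to diagonalize the limit completely.

## Main results

We say that **condition $(\mathrm B_t)$** holds if there are $a\ge0$ and a sequence $b_n>0$ (empty, finite, or infinite, with repetitions allowed) such that $\sum_n b_n/(1+b_n^2)<\infty$ and
$$\sum_j c_j^2e^{8\kappa_j^3t}\,w(\kappa_j)<\infty,\qquad w(\kappa)=e^{-a(\kappa+1/\kappa)}\prod_n\Big(\frac{\kappa-b_n}{\kappa+b_n}\Big)^2. \tag{5}$$
We also set
$$J=\Big\{j\in\mathbb N:\ \sum_{l:\,|\kappa_l-\kappa_j|<\varepsilon}c_l^2<\infty\ \text{ for some }\varepsilon>0\Big\}.$$
"Locally bounded" always means bounded on compact sets, uniformly in $N$.

**Theorem 1.** *Let $\kappa_j>0$ be distinct and $c_j>0$ arbitrary. Let $I$ be an open interval and $t_0\in I$. The following are equivalent.*

(a) *$V_N$ converges locally uniformly on $I\times\mathbb R$, and for some $j$ the eigenfunctions $\psi_{N,j}(t_0,\cdot)$ do not tend to zero locally uniformly.*

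(b) *$\{V_N\}$ is locally bounded on $I\times\mathbb R$, and $(\mathrm B_{t_0})$ holds.*

*In this case $J\neq\emptyset$, condition $(\mathrm B_t)$ holds for all $t\in I$, and the limit $V_\infty$ has the following properties for every $t\in I$.*

(i) *All derivatives of $V_N$ converge locally uniformly, and $V_\infty\in C^\infty(I\times\mathbb R)$ solves (1). As $|x|\to\infty$ we have $V_\infty(t,x)=O(|x|)$, and $V_\infty(t,x)=o(|x|)$ if $I=\mathbb R$.*

(ii) *The operator $-d^2/dx^2+V_\infty(t,\cdot)$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$. Its closure $H_\infty(t)$ is reflectionless, and there is a unitary equivalence*
$$H_\infty(t)\;\cong\;\operatorname{diag}(-\kappa_j^2)_{j\in J}\oplus H_0 . \tag{6}$$
*In particular,*
$$\sigma_p(H_\infty(t))=\{-\kappa_j^2\}_{j\in J},\qquad \sigma_{sc}(H_\infty(t))=\emptyset,\qquad \sigma_{ac}(H_\infty(t))=[0,\infty).$$

(iii) *We have $\psi_{N,j}^2\to\psi_{\infty,j}^2$ locally uniformly. Here $\psi_{\infty,j}(t,\cdot)$ is a normalized eigenfunction for $-\kappa_j^2$ if $j\in J$, and is zero otherwise. Moreover,*
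$$V_\infty=-4\sum_{j\in J}\kappa_j\psi_{\infty,j}^2, \tag{7}$$
*and, with infinite values allowed,*
$$\|V_\infty(t,\cdot)\|_1=4\sum_{j\in J}\kappa_j,\qquad \sup_{j\in J}\kappa_j^2\le\|V_\infty(t,\cdot)\|_\infty\le2\sup_{j\in J}\kappa_j^2 .$$

Local boundedness can often be read off from the data. With $\sup\emptyset=-\infty$, define
$$T=\sup\Big\{t\in\mathbb R:\ \sum_{\kappa_j>R}c_j^2e^{8\kappa_j^3t}<\infty\ \text{ for some }R>0\Big\}.$$

**Theorem 2.** (i) *$\{V_N\}$ is locally bounded on $(-\infty,T)\times\mathbb R$. If $(\mathrm B_t)$ holds for some $t<T$, then for every $t<T$ we have $V_\infty(t,\cdot)\in L^1(0,\infty)$ and $V_\infty(t,x)\to0$ as $x\to+\infty$.*

(ii) *If $T$ is finite and $(\mathrm B_t)$ holds for some $t<T$, then $\{V_N\}$ is not locally bounded on $I\times\mathbb R$ for any open interval $I\ni T$.*

(iii) *Suppose that $\sum1/\kappa_j<\infty$ and that $d_j=\prod_{l\ne j}\big|\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\big|$ satisfies $\ln d_j=o(\kappa_j^3)$. Then $J=\mathbb N$ and $(\mathrm B_t)$ holds for every $t$. The sequence $V_N$ converges locally uniformly on $I\times\mathbb R$ if and only if no subsequence of $t_j=-\ln c_j/(4\kappa_j^3)$ converges to a point of $I$.*

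Thus, whenever $T>-\infty$, *statement* (a) *holds on all of $\mathbb R^2$ if and only if $T=\infty$ and $(\mathrm B_0)$ holds.* If the $\kappa_j$ are bounded, then $T=\infty$, and $(\mathrm B_0)$ alone is necessary and sufficient.

Under (4), condition (5) holds with $w=1$, and $J=\mathbb N$. So Theorems 1 and 2 contain Theorem 1 of [5] and close both gaps in its spectral description: there are no additional eigenvalues, and there is never singular continuous spectrum. The case $\sum\kappa_j<\infty$ of [7] corresponds to $b_n=\kappa_n$. The following examples are covered by neither paper.

* For any distinct $\kappa_j$, take $c_j=2^{-j}e^{-\kappa_j^4}$. Then $T=\infty$, $J=\mathbb N$, and (5) holds with $w=1$. This solves the inverse problem of the introduction.
* For $\kappa_j=1/j$ and $c_j=e^j$, condition (5) holds with $a=3$, and $J=\mathbb N$.
* Let $c_j=1$, $\kappa_1=1$, and $\kappa_j=1+1/j$ for $j\ge2$. Then (5) holds with the single zero $b_1=1$. Exactly one eigenvalue, namely $-1$, is lost in the limit.
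* If $c_j=1$ and $\{\kappa_j\}$ is dense in $[1,2]$, then $J=\emptyset$ and (a) fails.
* For $\kappa_j=j^2$ one has $d_j=\sinh(\pi j)/(\pi j)$, so Theorem 2(iii) applies. By choosing the $t_j$, any closed set can be made the set of times near which convergence fails. The choice $t_j=-j$ gives a global solution with $T=-\infty$.

The same estimates produce negative spectrum of any type.

**Theorem 3.** *Let $\nu\neq0$ be a finite positive Borel measure on $(0,\infty)$, with bounded or unbounded support. There is a solution $V\in C^\infty(\mathbb R^2)$ of (1), a locally uniform limit of multisoliton solutions, with the following property. For every $t$, the operator $-d^2/dx^2+V(t,\cdot)$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$ and reflectionless, and its closure is unitarily equivalent to the direct sum of $H_0$ and multiplication by $-\kappa^2$ in $L^2(\nu)$.*

## Proofs

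We begin with estimates for an arbitrary multisoliton solution $W$, that is, a function (2) built from any finite data. The index $N$ is dropped for now. We use the following classical facts [1, 4, 9]. First,
$$\psi_{j,xx}=(W+\kappa_j^2)\psi_j,\qquad \psi_{j,t}=(2W-4\kappa_j^2)\psi_{j,x}-W_x\psi_j,\qquad W=-4\sum_j\kappa_j\psi_j^2. \tag{8}$$
Second, at fixed $t$ the right Jost solution at energy $-\kappa^2$ is $f(x,\kappa)=e^{-\kappa x}G(x,\kappa)$, where
$$G(x,\kappa)=1-\sum_j\frac{\phi_j\psi_j}{\kappa+\kappa_j},\qquad \psi_j=\phi_jG(x,\kappa_j). \tag{9}$$
For $\operatorname{Re}\kappa>0$, the diagonal Green's function at this energy is $G(x,\kappa)G(x,-\kappa)/(2\kappa)$.

The product $G(x,\kappa)G(x,-\kappa)$ is even and rational in $\kappa$, and it equals $1$ at infinity. By (9) its residue at $\kappa_j$ is $\psi_j^2$. Hence
$$G(x,\kappa)G(x,-\kappa)=h(x,-\kappa^2),\qquad h(x,z)=1-\sum_j\frac{2\kappa_j\psi_j^2}{z+\kappa_j^2}. \tag{10}$$
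For real $k$ this gives $0\le|G(x,ik)|^2=h(x,k^2)\le1$. The maximum principle and the choice $k=0$ now yield
$$|G|\le1\ \text{ for }\operatorname{Re}\kappa\ge0,\qquad |\psi_j|\le\phi_j,\qquad \sum_j 2\psi_j^2/\kappa_j\le1 . \tag{11}$$
Consequently, for every $R>0$,
$$|W|\le2R^2+4\sum_{\kappa_j>R}\kappa_j\psi_j^2 . \tag{12}$$
For $R=\max\kappa_j$ this is the known bound of [11, 12].

**Lemma 4.** *Fix $t$, and suppose $|W|\le M$ on $[x_0-2,x_0+2]$. Then for every $n\ge0$,*
$$\sum_j(1+\kappa_j)^n(\psi_j^2+\psi_{j,x}^2)(x_0)+|\partial_x^nW(x_0)|\le K(n,M).$$

*Proof.* Let $R=\max(1,\sqrt{2M})$ and $|x-x_0|\le1$. For $\kappa_j>R$ we have $(\psi_j^2)_{xx}\ge\kappa_j^2\psi_j^2$ on $[x-1,x+1]$. By comparison,
$$2\cosh(\kappa_j)\,\psi_j(x)^2\le\psi_j(x-1)^2+\psi_j(x+1)^2 .$$
Thus $\sum_{\kappa_j>R}\kappa_j\cosh(\kappa_j)\psi_j(x)^2\le M/4$ by (8). Also $\sum_{\kappa_j\le R}\psi_j(x)^2\le R/2$ by (11). This bounds $\sum(1+\kappa_j)^n\psi_j(x)^2$ for every $n$.

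Taylor's formula gives
$$|\psi_{j,x}(x_0)|\le|\psi_j(x_0)|+|\psi_j(x_0+1)|+(\kappa_j^2+M)\int_{x_0}^{x_0+1}|\psi_j|\,dx,$$
which bounds the sums containing $\psi_{j,x}$. Finally, by (8), $\partial_x^n(\psi_j^2)$ is a quadratic form in $(\psi_j,\psi_{j,x})$. Its coefficients are polynomials in $\kappa_j^2$ and in derivatives of $W$ of order less than $n$. The bound on $\partial_x^nW$ follows by induction. ∎

The next lemma turns a local bound in space-time into a global bound in space. The cubic exponential weight in (13) is the one that appears as a hypothesis in [10].

**Lemma 5.** *Suppose $|W|\le M$ on $[t_0-\delta,t_0+\delta]\times[-2,2]$. Then there is $R_1=R_1(M,\delta)$ such that*
$$|W(t_0,x)|\le3\max\{R_1^2,|x|/\delta\},\qquad x\in\mathbb R.$$

*Proof.* Put $E_j=\kappa_j^2\psi_j^2+\psi_{j,x}^2$ and $D_j=-2\kappa_j\psi_j\psi_{j,x}$, so that $|D_j|\le E_j$. From (8),
$$\psi_{j,xt}=(2W^2-W_{xx}-2\kappa_j^2W-4\kappa_j^4)\psi_j+W_x\psi_{j,x}.$$
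At $x=0$, for $|t-t_0|\le\delta$ and $\kappa_j\ge1$, Lemma 4 therefore gives
$$\partial_tE_j=8\kappa_j^3D_j+O(\kappa_j)E_j,\qquad \partial_tD_j=8\kappa_j^3E_j+O(\kappa_j)E_j,$$
with constants depending only on $M$. So for $\kappa_j\ge R_0(M)$,
$$\pm\partial_t(E_j\pm2D_j)\ge6\kappa_j^3E_j\ge2\kappa_j^3(E_j\pm2D_j).$$
Integrate from $t_0$ to $t_0\pm\delta$ and add the two inequalities. This gives
$$2e^{2\delta\kappa_j^3}E_j(t_0,0)\le3E_j(t_0+\delta,0)+3E_j(t_0-\delta,0).$$
By Lemma 4,
$$\sum_{\kappa_j\ge R_0}e^{2\delta\kappa_j^3}E_j(t_0,0)\le K_0(M). \tag{13}$$

Choose $R_1\ge R_0$ with $R_1^2>M$ and $R_1^3>4K_0$, and let $R\ge R_1$. Suppose that $|x|\le\delta R^2$ and that $|W(t_0,\cdot)|\le3R^2$ between $0$ and $x$. On that interval, for $\kappa_j>R$,
$$|\partial_xE_j|=|2\psi_j\psi_{j,x}(2\kappa_j^2+W)|\le2\kappa_jE_j,$$
because $-3\kappa_j^2\le W\le0$. Hence $E_j(t_0,x)\le e^{2\delta\kappa_j^3}E_j(t_0,0)$. Now (12) and (13) give
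$$|W(t_0,x)|\le2R^2+4K_0/R<3R^2.$$
By continuity, $|W(t_0,x)|<3R^2$ for all $|x|\le\delta R^2$. Take $R^2=\max\{R_1^2,|x|/\delta\}$. ∎

**Lemma 6.** *Let $W_n$ be multisoliton solutions that are locally bounded on $I\times\mathbb R$. Then a subsequence converges locally uniformly with all derivatives. Every such limit $W$ solves (1) and obeys the growth bounds of Theorem 1(i).*

*For $t\in I$, the operator $-d^2/dx^2+W(t,\cdot)$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$. Its closure $H$ is the strong resolvent limit of the operators with potentials $W_n(t,\cdot)$ along the subsequence. It is reflectionless, and its spectral part in $[0,\infty)$ is unitarily equivalent to $H_0$.*

*Proof.* Lemma 4 and (1) bound all derivatives locally, so the Arzelà–Ascoli theorem applies. Lemma 5 gives the growth bounds, since $\delta$ is arbitrary when $I=\mathbb R$.

A continuous potential bounded below by $-K(1+x^2)$ is in the limit point case at both ends, and $C_0^\infty(\mathbb R)$ is then a core [14, Theorems X.7, X.8]. Convergence on a common core implies strong resolvent convergence [14, Theorem VIII.25].

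Fix $x$. Let $m_\pm(z)=\pm u_\pm'(x)/u_\pm(x)$, where $u_\pm$ are the Weyl solutions for $H$, and define $m_{n,\pm}$ in the same way. Then $m_{n,\pm}(z)\to m_\pm(z)$ for $\operatorname{Im}z>0$. Indeed, the Weyl disks over a fixed interval converge, and those of $W$ shrink to a point as the interval grows.

The diagonal Green's function $\gamma$ satisfies $\gamma=-1/(m_++m_-)$ and $\gamma_x/\gamma=m_+-m_-$. By (10), $\gamma_n=ih_n/(2\sqrt z)$. Therefore
$$h_n\,m_{n,\pm}=i\sqrt z\pm\tfrac12\partial_xh_n .$$
By Lemma 4, $h_n$ and $\partial_xh_n$ are locally bounded for $z\in\mathbb C\setminus(-\infty,0]$. Along a further subsequence they converge to holomorphic functions $h$ and $\tilde h$ that are real on $(0,\infty)$.

On $(0,\infty)$ the function $h$ is nonnegative and nondecreasing, and $h(\lambda)\ge1-|W(t,x)|/(2\lambda)$. A zero there would force $h\equiv0$, so $h>0$. Thus $m_\pm=(i\sqrt z\pm\tilde h/2)/h$ extend continuously to $(0,\infty)$, where $m_+=-\overline{m_-}$ and $\operatorname{Im}m_\pm>0$.

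It follows that the Weyl matrix
$$\frac1{m_++m_-}\begin{pmatrix}-1&\frac12(m_--m_+)\\ \frac12(m_--m_+)&m_+m_-\end{pmatrix}$$
extends continuously to $(0,\infty)$, and its imaginary part there has determinant $1/4$. The operator $H$ is unitarily equivalent to multiplication by $\lambda$ with respect to the matrix measure of this function [17, Chapter 9]. Hence its part in $(0,\infty)$ is equivalent to $H_0$.

Finally, (11) gives $|h_n(x,i\varepsilon)|\le2$, so $|\gamma(x,i\varepsilon)|\le\varepsilon^{-1/2}$ for all $x$. If $Hu=0$ and $\|u\|=1$, then $|u(x)|^2\le\varepsilon\operatorname{Im}\gamma(x,i\varepsilon)\to0$ for all $x$, which is impossible. So $0$ is not an eigenvalue. ∎

We return to the sequence (2). Extend $\Psi_N$ by zero to a vector in $\ell^2(\mathbb N)$, and let $P_N(t,x)=(1+C_N)^{-1}\oplus0$ in $\ell^2(\mathbb N)$. Since
$$\langle v,P_Nv\rangle=\max_{y\in\mathbb C^N}\{2\operatorname{Re}\langle y,v\rangle-\langle y,(1+C_N)y\rangle\},$$
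we have $0\le P_N\le P_{N+1}\le1$. Thus **$P_N(t,x)$ converges strongly**, whatever the data. From $\partial_xC_N=-\Phi_N\Phi_N^T$ we obtain
$$\partial_xP_N=\Psi_N\Psi_N^T,\qquad \int_x^\infty\psi_{N,j}^2\,dy=1-(P_N)_{jj}\quad(j\le N). \tag{14}$$
In particular, $p_{N,j}(t)=\int_0^\infty\psi_{N,j}(t,y)^2dy$ decreases to a limit $p_j(t)$.

For fixed $t$, define $A_N:\mathbb C^N\to L^2(0,\infty)$ by $A_Ne_j=\phi_j(t,\cdot)$, so that $C_N(t,0)=A_N^*A_N$. By the Paley–Wiener theorem, the Laplace transforms $\hat g(\kappa)=\int_0^\infty g(y)e^{-\kappa y}dy$ of functions $g\in L^2(0,\infty)$ form the Hardy space $\mathcal H^2$ of the right half-plane. The first step below is an instance of monotone convergence of quadratic forms (cf. [16]).

**Lemma 7.** *We have $p_j(t)>0$ if and only if $(\mathrm B_t)$ holds and $j\in J$. Moreover, $(\mathrm B_t)$ implies $J\ne\emptyset$.*

*Proof.* Call $F\in\mathcal H^2$ *admissible* if $\sum_l\phi_l(t,0)^2|F(\kappa_l)|^2<\infty$.

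*Step 1: $p_j(t)>0$ if and only if some admissible $F$ has $F(\kappa_j)\ne0$.* By (14), $p_{N,j}=\langle\phi_j,(1+A_NA_N^*)^{-1}\phi_j\rangle$. The Cauchy–Schwarz inequality gives
$$|\langle\phi_j,g\rangle|^2\le p_{N,j}\Big(\|g\|^2+\sum_{l\le N}|\langle\phi_l,g\rangle|^2\Big).$$
Since $\langle\phi_l,g\rangle=\phi_l(t,0)\hat g(\kappa_l)$, this proves sufficiency. Conversely, $g_N=(1+A_NA_N^*)^{-1}\phi_j$ satisfies
$$\langle\phi_j,g_N\rangle=p_{N,j}=\|g_N\|^2+\sum_{l\le N}|\langle\phi_l,g_N\rangle|^2\le1 .$$
For a weak limit point $g$ of $g_N$, the function $\hat g$ is admissible by Fatou's lemma, and $\langle\phi_j,g\rangle=p_j$.

*Step 2: a nonzero admissible $F$ exists if and only if $(\mathrm B_t)$ holds.* Given (5), let $B$ be the Blaschke product with zeros $b_n$. Then $(1+\kappa)^{-1}e^{-a(\kappa+1/\kappa)/2}B(\kappa)$ is admissible.

Conversely, let $F\neq0$ be admissible. Factor $F=BF_0$, where $F_0\in\mathcal H^2$ has no zeros and $B$ is a Blaschke product whose zeros $\zeta$ satisfy $\sum\operatorname{Re}\zeta/(1+|\zeta|^2)<\infty$ [3]. The function $\ln|F_0|$ is a difference of nonnegative harmonic functions. By Harnack's inequality, $\ln|F_0(\kappa)|\ge-K(\kappa+1/\kappa)$ for $\kappa>0$.

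If $|\arg\zeta|>\pi/4$, then $|\kappa-\zeta|^2\ge(\kappa^2+|\zeta|^2)/4$, and so
$$\ln\Big|\frac{\kappa+\bar\zeta}{\kappa-\zeta}\Big|^2\le\frac{4\kappa\operatorname{Re}\zeta}{|\kappa-\zeta|^2}\le16\Big(\kappa+\frac1\kappa\Big)\frac{\operatorname{Re}\zeta}{1+|\zeta|^2}.$$
Let $b_n$ be the moduli of the remaining zeros. Then $\sum b_n/(1+b_n^2)<\infty$, and
$$\Big|\frac{\kappa-\zeta}{\kappa+\bar\zeta}\Big|\ge\Big|\frac{\kappa-|\zeta|}{\kappa+|\zeta|}\Big|.$$
Hence $|F|^2\ge w$ on $(0,\infty)$ for large $a$, and (5) follows.

*Step 3.* If $F$ is admissible and $F(\kappa_j)\ne0$, then $j\in J$ by continuity of $F$. Conversely, let $j\in J$, and let $F\ne0$ be admissible with a zero of order $m$ at $\kappa_j$. Then $F\cdot\big(\frac{\kappa+\kappa_j}{\kappa-\kappa_j}\big)^m$ is admissible and does not vanish at $\kappa_j$. This proves the first assertion.

For the second, take an admissible $F\neq0$. Either $F(\kappa_j)\neq0$ for some $j$, and then $j\in J$. Or $F$ vanishes at every $\kappa_j$, and then each $\kappa_j$ is isolated, so $J=\mathbb N$. ∎

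**Proof of Theorem 1.** Under either (a) or (b), $\{V_N\}$ is locally bounded. By Lemmas 4 and 6 and by (8), every subsequence has a further subsequence along which $V_N\to V$ and $\psi_{N,j}\to\psi_j$ for all $j$, locally uniformly with all derivatives.

The pair $(\psi_j,\psi_{j,x})$ satisfies linear systems of ordinary differential equations in $x$ and in $t$. So either $\psi_j\equiv0$ on $I\times\mathbb R$, or $\psi_j(t,\cdot)$ has only isolated zeros for every $t\in I$. By (11), (14), and dominated convergence,
$$\int_x^\infty\psi_j(t,y)^2dy=1-\lim_{N\to\infty}P_N(t,x)_{jj}.$$
Hence $\psi_j^2$ does not depend on the subsequence. By Lemma 7, for any $t\in I$,
$$\psi_j\not\equiv0\iff(\mathrm B_t)\text{ holds and }j\in J. \tag{15}$$

If $(\mathrm B_{t_0})$ fails, all $\psi_{N,j}$ tend to zero locally uniformly. Thus (a) implies (b).

Assume (b), and fix $j_0\in J$. By (15), $\psi_{j_0}\not\equiv0$ and $(\mathrm B_t)$ holds for all $t\in I$. On the dense open set where $\psi_{j_0}\ne0$ we have
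$$V=|\psi_{j_0}|_{xx}/|\psi_{j_0}|-\kappa_{j_0}^2 .$$
So $V$ does not depend on the subsequence either, and the whole sequence converges. This proves (a). Lemma 6 then gives (i) and all of (ii) except the description of the negative spectral part.

Fix $t$ and a subsequence as above. We claim that
$$\Psi_N(x)\to(\psi_j(x))_{j\in\mathbb N}\quad\text{in }\ell^2,\ \text{locally uniformly in }x. \tag{16}$$
The vectors $v_N(x)=P_N(t,x)e_{j_0}$ converge in $\ell^2$ for each $x$. By (14), $v_N'=\psi_{N,j_0}\Psi_N$. By Lemma 4, $\Psi_N$, $\Psi_N'$, and hence $v_N''$ are locally bounded in $\ell^2$.

Thus $v_N'(x)$ differs from $\varepsilon^{-1}(v_N(x+\varepsilon)-v_N(x))$ by $O(\varepsilon)$, uniformly in $N$. It follows that $v_N'(x)$ is a Cauchy sequence. So $\Psi_N(x)$ converges in $\ell^2$ wherever $\psi_{j_0}(x)\ne0$. These points are dense and the $\Psi_N$ are locally equicontinuous, which proves (16).

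Let $g\in C_0^\infty(\mathbb R)$. On $(-\infty,0)$, the spectral measure of $H_N(t)$ for $g$ is $\sum_j|\langle\psi_{N,j},g\rangle|^2\delta_{-\kappa_j^2}$. By (16), it converges in total variation to $\sum_j|\langle\psi_j,g\rangle|^2\delta_{-\kappa_j^2}$. By strong resolvent convergence, this limit is the spectral measure of $H_\infty(t)$ for $g$ on $(-\infty,0)$.

Such $g$ are dense, and $\|\psi_j\|\le1$ by Fatou's lemma. Therefore the negative spectrum is pure point, it is carried by $\{-\kappa_j^2\}$, and the spectral projection at $-\kappa_j^2$ equals $\langle\psi_j,\cdot\rangle\psi_j$. Since this is a projection, $\|\psi_j\|$ is $0$ or $1$. Together with (15), this proves (6).

Formula (7) follows from (8) and (16), because Lemma 4 makes $\sum_{\kappa_j>R}\kappa_j\psi_{N,j}^2$ uniformly small for large $R$. Integrating (7) gives the $L^1$ norm. The upper bound on $\|V_\infty\|_\infty$ follows from (7) and (11). The lower bound follows from $H_\infty(t)\ge-\|V_\infty(t,\cdot)\|_\infty$. ∎

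**Proof of Theorem 2.** (i) By (11) and (12),
$$|V_N|\le2R^2+4\sum_{\kappa_j>R}\kappa_jc_j^2e^{8\kappa_j^3t-2\kappa_jx}. \tag{17}$$
Hence $\{V_N\}$ is uniformly bounded on $(-\infty,t_1]\times[x_1,\infty)$ for all $t_1<T$ and $x_1\in\mathbb R$. If $(\mathrm B_t)$ holds for one $t<T$, then by Theorem 1 it holds for all $t<T$.

By (2),
$$Q_N(t):=\tfrac12\int_0^\infty|V_N(t,x)|\,dx=\langle\Phi_N,(1+C_N)^{-1}\Phi_N\rangle\big|_{x=0}.$$
This quadratic form is also the starting point of [7]. It equals $\min_g\{\|g\|^2+\|\Phi_N(t,0)+A_N^*g\|^2\}$, the minimizer being $g=-A_N\Psi_N(t,0)$. That is,
$$Q_N(t)=\min_{g\in L^2(0,\infty)}\Big\{\|g\|^2+\sum_{j\le N}\phi_j(t,0)^2|1+\hat g(\kappa_j)|^2\Big\}. \tag{18}$$

Let $t<T$. Choose $R$ with $\sum_{\kappa_j>R}\phi_j(t,0)^2<\infty$, take $a$ and $b_n$ from (5), and put
$$\Theta(\kappa)=e^{-a/(2\kappa)}\prod_{b_n\le2R}\frac{\kappa-b_n}{\kappa+b_n}.$$
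Then $|\Theta|\le1$ in the right half-plane, and $\Theta=1+O(1/\kappa)$ at infinity. So $\Theta=1+\hat g$ for some $g\in L^2(0,\infty)$. Also $\Theta^2\le Kw$ on $(0,R]$. Using this $g$ in (18) gives
$$\sup_NQ_N(t)<\infty,\qquad t<T. \tag{19}$$
By Fatou's lemma, $V_\infty(t,\cdot)\in L^1(0,\infty)$. Its derivative is bounded on $[0,\infty)$ by (17) and Lemma 4. Hence $V_\infty(t,x)\to0$ as $x\to+\infty$.

(ii) Suppose $\{V_N\}$ is locally bounded on $I\times\mathbb R$, and choose $t_1<T<t_2$ in $I$. By (1),
$$Q_N'(t)=\tfrac12(3V_N^2-V_{N,xx})(t,0).$$
By Lemma 4 this is uniformly bounded on $[t_1,t_2]$. So (19) at $t_1$ gives $Q_N(t_2)\le K$ for all $N$.

The minimizer $g$ in (18) at time $t_2$ then satisfies $|\hat g(\kappa)|^2\le K/(2\kappa)\le1/4$ for $\kappa\ge2K$. Therefore
$$\sum_{j\le N,\ \kappa_j\ge2K}\phi_j(t_2,0)^2\le4K\qquad\text{for all }N.$$
This contradicts $t_2>T$.

(iii) Each $\kappa_j$ is isolated, so $J=\mathbb N$. Condition (5) holds with $b_n=\kappa_n$.

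By the classical relation between left and right norming constants (see [7, §2]), $V_N(-t,-x)$ is the $N$-soliton solution with constants
$$2\kappa_jc_j^{-1}\prod_{l\le N,\,l\ne j}\Big|\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\Big|\le2\kappa_jd_j/c_j.$$
Applying (11) to both solutions gives
$$|\psi_{N,j}|\le\min\{e^{\theta_j},\,2\kappa_jd_je^{-\theta_j}\},\qquad\theta_j=4\kappa_j^3(t-t_j)-\kappa_jx. \tag{20}$$

Suppose no subsequence of $t_j$ converges in $I$. On a compact subset of $I\times\mathbb R$ there is then $\delta>0$ with $|t-t_j|\ge\delta$ for all large $j$. By (20), $|\psi_{N,j}|\le e^{-\delta\kappa_j^3}$ there for large $j$, uniformly in $N$. By (12), $\{V_N\}$ is locally bounded, and Theorem 1 applies.

Conversely, suppose $\{V_N\}$ is locally bounded and $t_j\to t_*\in I$ along a subsequence. Choose $\delta>0$ with $t_*\pm\delta\in I$, and take $N=j$. By (20) and $\|\psi_{N,j}\|=1$,
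$$p_{N,j}(t_*-\delta)\to0,\qquad p_{N,j}(t_*+\delta)\to1$$
along the subsequence. On the other hand, (8) gives
$$\partial_t\psi_{N,j}^2=\partial_x\big[4(\partial_x\psi_{N,j})^2-(2V_N+8\kappa_j^2)\psi_{N,j}^2\big].$$
So Lemma 4 yields $|p_{N,j}'(t)|\le K/\kappa_j\to0$ uniformly for $|t-t_*|\le\delta$. This is a contradiction. ∎

**Proof of Theorem 3.** Put $d\mu=e^{-\kappa^4}d\nu$. Let $\mu_n$ be the image of $\mu|_{[2^{-n},n]}$ under $\kappa\mapsto2^{-n}\lfloor2^n\kappa\rfloor$. Then $\mu_n=\sum c_j^2\delta_{\kappa_j}$ is a finite sum and defines a multisoliton solution $W_n$. Moreover, $\mu_n\to\mu$ weakly, and $\int e^{\kappa^4}d\mu_n\le\nu((0,\infty))$.

By (17), the $W_n$ are locally bounded on $\mathbb R^2$. Let $V$ be a limit provided by Lemma 6. Fix $t$, let $H$ be the corresponding operator, and put $d\mu^t=e^{8\kappa^3t}d\mu$. It remains to identify the negative part of $H$.

By (11), Cauchy's estimates, and the Schrödinger equation, the Jost solutions $f_n(x,\kappa)$ are locally bounded and locally equicontinuous on $\mathbb R\times(0,\infty)$. Along a further subsequence they converge locally uniformly to a function $f$. By (9) and (11), $|G_n-1|\le\kappa^{-1}\sum\phi_j^2$. Hence
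$$|e^{\kappa x}f(x,\kappa)-1|\le\kappa^{-1}\int e^{-2sx}\,d\mu^t(s)\to0\qquad(x\to+\infty).$$
In particular, $f(\cdot,\kappa)\not\equiv0$ for every $\kappa>0$.

For $g\in C_0^\infty(\mathbb R)$, put $Ug(\kappa)=\int f(x,\kappa)g(x)\,dx$. The normalized eigenfunctions for $W_n$ are $c_je^{4\kappa_j^3t}f_n(\cdot,\kappa_j)$. Strong resolvent convergence therefore gives
$$\langle g_1,\varphi(H)g_2\rangle=\int\varphi(-\kappa^2)\,\overline{Ug_1}\,Ug_2\,d\mu^t$$
for every continuous $\varphi$ with compact support in $(-\infty,0)$.

Thus $\varphi(H)g\mapsto\varphi(-\kappa^2)Ug$ extends to an isometry from the negative spectral subspace of $H$ into $L^2(\mu^t)$. It intertwines $H$ with multiplication by $-\kappa^2$. A vector $u$ orthogonal to its range satisfies $u\,\overline{Ug}=0$ a.e. for each $g$. The functions $Ug$ are continuous and have no common zero, so $u=0$. Since $\mu^t$ and $\nu$ are equivalent measures, the theorem follows. ∎

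Two questions are not settled here. When $T=-\infty$ and Theorem 2(iii) does not apply, the local boundedness required in Theorem 1(b) has not been reduced to an explicit condition on the data. When $\{V_N\}$ is locally bounded but $(\mathrm B_t)$ fails, every eigenfunction tends to zero locally, and we make no claim about the convergence of $V_N$ itself.
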